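\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\dv}{\,\mathrm{d}v_g}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\EC}{(\mathbf{EC})_G}
\newcommand{\JJ}{(\mathbf{J})}
\newcommand{\Orb}{\mathcal{O}_G}
\newcommand{\Fix}{\mathrm{Fix}_M(G)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title[Sobolev compactness via geodesic averages]{Compact embeddings of invariant Sobolev spaces via geodesic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farkas, Krist\'aly and Mester showed that, on Hadamard manifolds and on manifolds with bounded geometry, the Sobolev functions invariant under a group of isometries with expanding orbits embed compactly into Lebesgue spaces. We give a short proof of their two theorems. A function is compared with its average along short geodesics: Liouville's theorem and a lower bound for the Jacobian of the exponential map control the error, while the expansion of the orbits makes the average small at infinity. One argument covers both classes of manifolds and the Sobolev, Moser--Trudinger and Morrey ranges. It uses no prior Sobolev or isoperimetric inequality, Rellich--Kondrachov theorem, rearrangement, harmonic coordinates or covering lemma.

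\medskip
\noindent\textbf{Keywords:} Compact embeddings; isometry groups; geodesic flow; Hadamard manifolds; bounded geometry.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 46E35, 53C21, 58J60.
\end{abstract}

\maketitle

\section{Introduction and main results}

Variational methods for elliptic equations usually need a compact Sobolev embedding. On $\mathbb R^d$, $d\ge2$, no embedding $W^{1,p}\hookrightarrow L^q$ is compact, because a bump can be translated to infinity. Strauss \cite{Strauss}, Lions \cite{Lions} and Berestycki and Lions \cite{BL} showed that radial symmetry restores compactness for subcritical $q>p$. The reason is that a distant bump of a radial function has many disjoint rotated copies, so each copy carries little mass; see Willem \cite[Chapter 1]{Willem}.

Hebey and Vaugon \cite{HV} carried this phenomenon over to Riemannian manifolds. Skrzypczak and Tintarev characterized compactness by the growth of the orbits, first on homogeneous manifolds \cite{ST13} and then under a lower Ricci bound \cite{ST21}. Related results are due to Biliotti and Siciliano \cite{BS} for $p=2$, and to G\'orka \cite{Gorka} and Dymek \cite{Dymek} on metric measure spaces. The aim of this paper is to give a simpler proof of the two main theorems of Farkas, Krist\'aly and Mester \cite{FKM}, which treat all $p\in(1,\infty)$.

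We use their terminology. A pair $(p,q)$ is \emph{$d$-admissible} in the following three cases:
\begin{itemize}
\item[(\textbf{S})] $1<p<d$ and $p<q<\frac{pd}{d-p}$;
\item[(\textbf{MT})] $p=d<q<\infty$;
\item[(\textbf{M})] $d<p<\infty$ and $q=\infty$.
\end{itemize}
Besides $1<p<\infty$, we shall use only one property, common to all three:
\begin{equation}\label{theta}
0<\theta:=\frac dp-\frac dq<1 .
\end{equation}

Throughout, $(M,g)$ is a complete, connected, non-compact Riemannian manifold of dimension $d\ge2$, with distance $d_g$ and open balls $B_g(x,r)$. We write $y\to\infty$ when the distance from $y$ to a fixed base point tends to infinity. For a subgroup $G$ of the isometry group $\mathrm{Isom}_g(M)$, let $\Orb^y$ be the orbit of $y$, let $\Fix$ be the set of points fixed by all of $G$, and let $W^{1,p}_G(M)$ be the space of $G$-invariant functions in the Sobolev space $W^{1,p}_g(M)$. The group is \emph{coercive} if $\{y:\diam\Orb^y\le t\}$ is bounded for each $t>0$, that is, if $\diam\Orb^y\to\infty$ as $y\to\infty$.

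Fix any $\rho>0$, and let $m(y,\rho)$ be the supremum of the number of pairwise disjoint balls of radius $\rho$ with centers in $\Orb^y$. The \emph{expansion condition} of \cite{FKM} is
\begin{equation*}
m(y,\rho)\to\infty\quad\text{as }y\to\infty. \tag*{$\EC$}
\end{equation*}

The first theorem deals with \emph{Hadamard manifolds}, which are complete, simply connected and of non-positive sectional curvature.

\begin{theorem}[{\cite[Theorem 1.1]{FKM}}]\label{T1}
Suppose that $(M,g)$ is a Hadamard manifold and that $G\subset\mathrm{Isom}_g(M)$ is a compact connected subgroup with a fixed point. The following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is coercive;
\item[(ii)] $G$ has exactly one fixed point;
\item[(iii)] $G$ satisfies $\EC$.
\end{enumerate}
If they hold, then $W^{1,p}_G(M)$ embeds compactly into $L^q(M)$ for all $d$-admissible pairs $(p,q)$.
\end{theorem}

The equivalence of (i) and (ii) goes back to \cite[Proposition 3.1]{ST13}. In \cite{FKM}, the case (\textbf{M}) is proved by Euclidean rearrangement and Croke's isoperimetric inequality \cite{Croke}. The cases (\textbf{S}) and (\textbf{MT}) are quoted there from \cite{ST13}, whose compactness theorem concerns homogeneous manifolds. The proof below requires neither homogeneity nor a lower curvature bound.

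The second theorem deals with manifolds of \emph{bounded geometry}, meaning that the Ricci curvature is bounded below and the injectivity radius is positive.

\begin{theorem}[{\cite[Theorem 1.2]{FKM}}]\label{T2}
Suppose that $(M,g)$ has bounded geometry and that $G\subset\mathrm{Isom}_g(M)$ is a compact connected subgroup. The following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is coercive;
\item[(ii)] $G$ satisfies $\EC$;
\item[(iii)] $W^{1,p}_G(M)$ embeds compactly into $L^q(M)$ for all $d$-admissible pairs $(p,q)$;
\item[(iv)] $W^{1,p}_G(M)$ embeds compactly into $L^q(M)$ for at least one $d$-admissible pair $(p,q)$.
\end{enumerate}
\end{theorem}

The proof in \cite{FKM} uses a uniform lower bound for the harmonic radius, rearrangements and the Rellich--Kondrachov theorem. The simplest earlier argument known to us is that of \cite[Theorem 4.3]{ST21}, which treats the case (\textbf{S}); for sufficiency it assumes only a lower Ricci bound and a lower bound on the volume of unit balls. It combines uniform Sobolev inequalities on balls, quoted from the literature, with the Rellich--Kondrachov theorem and a covering of bounded multiplicity adapted to the orbits.

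We replace all these tools by one estimate. Let $A_ru(x)$ be the mean of $u\circ\exp_x$ over the ball of radius $r$ in $T_xM$. If the Jacobian of the exponential map is bounded below on small balls, then integration along geodesics gives
\[
\|u-A_ru\|_{L^q(M)}\le Cr^{1-\theta}\|\nabla_gu\|_{L^p(M)} .
\]
Under $\EC$ each $A_r$ is compact on invariant functions, so the embedding is a norm limit of compact operators. The Jacobian bound is immediate on Hadamard manifolds. Under bounded geometry it follows from a short computation with the Jacobi equation, which we include.

The ingredients have a history. Averaging through the exponential map is the Riemannian convolution of Greene and Wu \cite{GW}. Deriving Sobolev inequalities from an estimate for a function minus its average is the pseudo-Poincar\'e method; see Coulhon and Saloff-Coste \cite{CSC}. The invariance of the Liouville measure also underlies Croke's inequality \cite{Croke}, and approximation by averages is the idea of the Kolmogorov--Riesz compactness criterion. Our contribution is to combine these into a direct proof of the two theorems.

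Section \ref{S2} lists the textbook facts that we use and compares the two ways of measuring an orbit. Section \ref{S3} contains the compactness argument. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}.

\section{Preliminaries}\label{S2}

We write $\mathrm{d}v_g$ for the Riemannian measure, $\|\cdot\|_s$ for the norm of $L^s(M)$, and $\omega_d$ for the volume of the unit ball of $\mathbb R^d$; as usual, $1/\infty=0$. For $1<p<\infty$, the space $W^{1,p}_g(M)$ is the closure of $C_0^\infty(M)$ in the norm $(\|u\|_p^p+\|\nabla_gu\|_p^p)^{1/p}$. It contains the compactly supported Lipschitz functions. It is reflexive, and so is its closed subspace $W^{1,p}_G(M)$.

Apart from the Hopf--Rinow theorem and the basic properties of Jacobi fields, we need three classical results of Riemannian geometry; see Chavel \cite{Chavel}.

\smallskip
\emph{Liouville's theorem.} The geodesic flow preserves the Liouville measure of the unit tangent bundle. Thus, for a Borel function $h\ge0$ on $M$, the integral of $h(\exp_x(tw))$ over all unit vectors $(x,w)$ does not depend on $t$. Polar coordinates in each $T_xM$ give
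\begin{equation}\label{liouville}
\int_M\int_{\{w\in T_xM:\,|w|<1\}}h(\exp_x(rw))\dd w\dv(x)=\omega_d\int_Mh\dv,\qquad r>0 .
\end{equation}

\emph{The Cartan--Hadamard theorem with Rauch's comparison.} On a Hadamard manifold, each $\exp_x:T_xM\to M$ is a diffeomorphism, and
\begin{equation}\label{rauch}
|\mathrm{d}(\exp_x)_w(z)|\ge|z|,\qquad d_g(\exp_xw,\exp_xz)\ge|w-z|\qquad\text{for all }w,z\in T_xM .
\end{equation}

\emph{Bishop's inequality.} If the Ricci curvature is bounded below, then
\begin{equation}\label{bishop}
\sup_{x\in M}\mathrm{Vol}_g(B_g(x,R))<\infty\qquad\text{for every }R>0 .
\end{equation}

The next lemma condenses a connectedness argument found in \cite{BS} and \cite{FKM}.

\begin{lemma}\label{orbit}
If $G$ is compact and connected, then $m(y,\rho)>\diam\Orb^y/(2\rho)$ for all $y\in M$. In particular, if $G$ is also coercive, then $\EC$ holds.
\end{lemma}

\begin{proof}
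Let $D=\diam\Orb^y$. The orbit is compact and connected, and $d_g(\xi y,\eta y)=d_g(y,\xi^{-1}\eta y)$ for $\xi,\eta\in G$. Hence $d_g(y,\cdot)$ maps it onto $[0,D]$. For each integer $0\le j\le D/(2\rho)$, choose $y_j\in\Orb^y$ with $d_g(y,y_j)=2j\rho$. These points are at least $2\rho$ apart, so the balls $B_g(y_j,\rho)$ are pairwise disjoint.
\end{proof}

\section{Compact embeddings via geodesic averages}\label{S3}

In this section we fix a $d$-admissible pair $(p,q)$ and make a single assumption on the manifold:
\begin{itemize}
\item[$\JJ$] There are $r_0,c_0>0$ such that, for every $x\in M$, the map $\exp_x$ is injective on $\{w\in T_xM:|w|<r_0\}$ and has Jacobian at least $c_0$ there.
\end{itemize}
Then $(x,w)\mapsto(x,\exp_xw)$ is a diffeomorphism from $\{(x,w)\in TM:|w|<r_0\}$ onto $\{(x,y):d_g(x,y)<r_0\}$. The Jacobian of $\exp_x$ at $w$ is therefore a continuous function $J(x,y)\ge c_0$ of $x$ and $y=\exp_xw$.

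For $0<r<r_0$, $f\in L^p(M)$ and $x\in M$, define
\begin{equation}\label{average}
A_rf(x)=\frac1{\omega_d}\int_{|w|<1}f(\exp_x(rw))\dd w=\int_Mk_{r,x}\,f\dv,
\qquad
k_{r,x}=\frac{\mathbf 1_{B_g(x,r)}}{\omega_dr^dJ(x,\cdot)} .
\end{equation}
The kernels are bounded by $(c_0\omega_dr^d)^{-1}$. If $x_n\to x$, then $k_{r,x_n}\to k_{r,x}$ pointwise outside the null set $\exp_x\{|w|=r\}$, and the supports stay in a fixed ball. By dominated convergence,
\begin{equation}\label{kernel}
x\mapsto k_{r,x}\ \text{ is continuous from $M$ to $L^{p'}(M)$, where } p'=\tfrac p{p-1}.
\end{equation}
In particular, $A_rf$ is continuous. Below, $C$ denotes constants depending only on $d,p,q$ and $c_0$.

\begin{lemma}\label{estimates}
Assume $\JJ$. For $0<r<r_0$, $f\in L^p(M)$ and $u\in W^{1,p}_g(M)$, we have
\begin{enumerate}
\item[(a)] $|A_rf(x)|\le Cr^{-d/p}\|f\|_{L^p(B_g(x,r))}$ for every $x\in M$;
\item[(b)] $\|A_rf\|_q\le\|f\|_p^{p/q}\,\|A_rf\|_\infty^{1-p/q}\le Cr^{-\theta}\|f\|_p$;
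\item[(c)] $\|u-A_ru\|_q\le Cr^{1-\theta}\|\nabla_gu\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Jensen's inequality gives $|A_rf|^p\le A_r(|f|^p)$. Together with the bound on $k_{r,x}$, this proves (a).

Integrating the same inequality over $M$ and using \eqref{liouville}, we get $\|A_rf\|_p\le\|f\|_p$. The first inequality in (b) now follows from $\|h\|_q\le\|h\|_p^{p/q}\|h\|_\infty^{1-p/q}$. The second follows from (a), since $\frac dp(1-\frac pq)=\theta$.

For (c), first let $u\in C_0^\infty(M)$. If $|w|<1$, then
\[
|u(x)-u(\exp_x(rw))|\le\int_0^r|\nabla_gu|(\exp_x(tw))\dd t .
\]
Averaging over $w$ gives $|u-A_ru|\le\int_0^rA_t(|\nabla_gu|)\dd t$. By Minkowski's integral inequality and (b),
\[
\|u-A_ru\|_q\le C\|\nabla_gu\|_p\int_0^rt^{-\theta}\dd t=\frac{C}{1-\theta}\,r^{1-\theta}\|\nabla_gu\|_p ,
\]
because $\theta<1$. For general $u$, take $u_j\in C_0^\infty(M)$ converging to $u$ in $W^{1,p}_g(M)$ and almost everywhere. By (a), $u_j-A_ru_j\to u-A_ru$ almost everywhere. The estimate passes to the limit, by Fatou's lemma if $q<\infty$ and pointwise if $q=\infty$.
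\end{proof}

\begin{proposition}\label{compact}
Assume $\JJ$. Then $W^{1,p}_g(M)$ embeds continuously into $L^q(M)$. If a subgroup $G\subset\mathrm{Isom}_g(M)$ satisfies $\EC$, then $W^{1,p}_G(M)$ embeds compactly into $L^q(M)$.
\end{proposition}

\begin{proof}
Continuity follows from Lemma \ref{estimates}(b) and (c). For compactness, by reflexivity it suffices to show that $\|u_n\|_q\to0$ whenever $u_n\rightharpoonup0$ in $W^{1,p}_G(M)$ and the $u_n$ have norm at most $1$.

Fix $0<r<\min\{r_0,\rho\}$. We claim that $\|A_ru_n\|_\infty\to0$. Otherwise, along a subsequence, there are points $x_n$ with $|A_ru_n(x_n)|\ge\varepsilon>0$ such that either $x_n\to x\in M$ or $x_n\to\infty$. In the first case, \eqref{kernel} and weak convergence give
\[
|A_ru_n(x_n)|\le\|k_{r,x_n}-k_{r,x}\|_{p'}+\Big|\int_Mk_{r,x}\,u_n\dv\Big|\to0 .
\]
In the second case, note that $|u_n|^p$ has the same integral over all balls of radius $\rho$ centered on $\Orb^{x_n}$. Summing over disjoint balls shows that this integral is at most $1/m(x_n,\rho)$. Hence Lemma \ref{estimates}(a) and $\EC$ give
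\[
|A_ru_n(x_n)|\le Cr^{-d/p}\,m(x_n,\rho)^{-1/p}\to0 .
\]
Both cases are impossible, and the claim follows.

Since $q>p$, the first inequality of Lemma \ref{estimates}(b) now yields $\|A_ru_n\|_q\to0$. By Lemma \ref{estimates}(c),
\[
\limsup_{n\to\infty}\|u_n\|_q\le Cr^{1-\theta}.
\]
Letting $r\to0$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

As in \cite{BS} and \cite{FKM}, we pass to the tangent space at a point $x_0\in\Fix$. Define a seminorm on $T_{x_0}M$ by
\[
N(w)=\sup_{\xi\in G}|\mathrm{d}\xi_{x_0}(w)-w| .
\]
The map $\exp_{x_0}$ is a bijection, and $\xi(\exp_{x_0}w)=\exp_{x_0}(\mathrm{d}\xi_{x_0}(w))$ for $\xi\in G$. Together with \eqref{rauch}, this gives
\begin{equation}\label{linear}
\Fix=\exp_{x_0}\{N=0\},\qquad\diam\Orb^{\exp_{x_0}w}\ge N(w).
\end{equation}
Recall also that $d_g(x_0,\exp_{x_0}w)=|w|$.

\smallskip
\noindent\underline{(i)$\Rightarrow$(iii)} This is Lemma \ref{orbit}.

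\smallskip
\noindent\underline{(iii)$\Rightarrow$(ii)} At a fixed point $y$ we have $m(y,\rho)=1$, so $\Fix$ is bounded. By \eqref{linear}, the linear subspace $\{N=0\}$ is bounded, hence trivial. Thus $\Fix=\{x_0\}$.

\smallskip
\noindent\underline{(ii)$\Rightarrow$(i)} By \eqref{linear}, $N$ is a norm, so $N(w)\ge a|w|$ for some $a>0$. Therefore $\diam\Orb^y\ge a\,d_g(x_0,y)$ for all $y\in M$.

\smallskip
\noindent\underline{(iii)$\Rightarrow$ compactness} By \eqref{rauch}, all singular values of $\mathrm{d}(\exp_x)_w$ are at least $1$. Hence $\JJ$ holds with $c_0=1$ and any $r_0$, and Proposition \ref{compact} applies. \qed

\section{Proof of Theorem \ref{T2}}\label{S5}

We first verify $\JJ$. Estimates for the volume form and for Jacobi fields under lower bounds on the Ricci curvature and the conjugate radius are known; see Brocks \cite{Brocks} and Dai and Wei \cite{DW}. A crude bound suffices here, and we prove it directly. The use of formula \eqref{reduction} with a determinant inequality comes from Berger's work on the Blaschke conjecture \cite[Appendix D]{Besse}.

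\begin{lemma}\label{jacobian}
Every manifold with bounded geometry satisfies $\JJ$.
\end{lemma}

\begin{proof}
Put $\ell=d-1$. Choose $\kappa>0$ with $\mathrm{Ric}\ge-\ell\kappa^2g$, and $r_0>0$ with $3r_0$ smaller than the injectivity radius. Only the Jacobian bound needs proof.

Let $\gamma:[-r_0,2r_0]\to M$ be a unit speed geodesic with $\gamma(0)=x$. In a parallel orthonormal frame normal to $\gamma$, the Jacobi equation for $\ell\times\ell$ matrices reads $Z''+RZ=0$, where $R$ is symmetric and $\tr R\ge-\ell\kappa^2$. Let $X$ and $Y$ be the solutions with
\[
X(0)=0,\quad X'(0)=I,\qquad Y(-r_0)=0,\quad Y'(-r_0)=I .
\]
For $0<t<r_0$, the Jacobian of $\exp_x$ at $t\gamma'(0)$ is $t^{-\ell}\det X(t)$.

There are no conjugate points along $\gamma$, so $\psi=(\det Y)^{1/\ell}$ is positive on $(-r_0,2r_0]$. The Wronskian $Y^TY'-(Y')^TY$ is constant, hence zero, so $U=Y'Y^{-1}$ is symmetric. From $\psi'/\psi=\tr U/\ell$, $U'=-U^2-R$ and $(\tr U)^2\le\ell\tr(U^2)$ we obtain
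\[
\frac{\psi''}{\psi}=\Big(\frac{\tr U}{\ell}\Big)^2-\frac{\tr(U^2)+\tr R}{\ell}\le\kappa^2 .
\]
For $0<t<r_0$, variation of constants in $\psi''-\kappa^2\psi\le0$ gives
\[
0<\psi(t\pm r_0)\le\psi(t)\cosh(\kappa r_0)\pm\kappa^{-1}\psi'(t)\sinh(\kappa r_0).
\]
Thus $|\psi'/\psi|\le L:=\kappa\coth(\kappa r_0)$ on $(0,r_0)$, and consequently
\begin{equation}\label{psi}
\psi(s)^2\le e^{Lr_0}\psi(0)\psi(t),\qquad 0\le s\le t<r_0 .
\end{equation}

Next, reduction of order gives
\begin{equation}\label{reduction}
X(t)=Y(t)\Big(\int_0^t\big(Y(s)^TY(s)\big)^{-1}\dd s\Big)Y(0)^T .
\end{equation}
Indeed, the right-hand side $Z$ satisfies $Z(0)=0$, $Z'(0)=I$ and $Z''+RZ=(U-U^T)(Y^T)^{-1}Y(0)^T=0$. By Minkowski's determinant inequality, $P\mapsto(\det P)^{1/\ell}$ is concave on positive definite $\ell\times\ell$ matrices; it is also homogeneous of degree one. Jensen's inequality in \eqref{reduction}, followed by \eqref{psi}, therefore yields
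\[
(\det X(t))^{1/\ell}\ge\psi(0)\psi(t)\int_0^t\frac{\mathrm{d}s}{\psi(s)^2}\ge e^{-Lr_0}\,t,\qquad 0<t<r_0 .
\]
Hence $\JJ$ holds with $c_0=e^{-\ell Lr_0}$.
\end{proof}

We can now prove the four implications.

\smallskip
\noindent\underline{(i)$\Rightarrow$(ii)} This is Lemma \ref{orbit}.

\smallskip
\noindent\underline{(ii)$\Rightarrow$(iii)} Combine Lemma \ref{jacobian} with Proposition \ref{compact}.

\smallskip
\noindent\underline{(iii)$\Rightarrow$(iv)} This holds because $d$-admissible pairs exist.

\smallskip
\noindent\underline{(iv)$\Rightarrow$(i)} We send invariant bumps to infinity, as in \cite{ST21} and \cite{FKM}, but use the distance to an orbit in place of a Haar integral. Suppose that $G$ is not coercive. Then there are $t>0$ and $x_n\to\infty$ with $\diam\Orb^{x_n}\le t$. With $r_0$ and $c_0$ from Lemma \ref{jacobian}, set
\[
u_n(x)=\max\{0,\;r_0-d_g(x,\Orb^{x_n})\}.
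\]
This function is $G$-invariant, $1$-Lipschitz, bounded by $r_0$, and zero outside $B_g(x_n,t+r_0)$. By \eqref{bishop}, the sequence $\{u_n\}$ is bounded in $W^{1,p}_G(M)$. Since $u_n\ge r_0/2$ on $B_g(x_n,r_0/2)$, condition $\JJ$ gives
\[
\|u_n\|_q\ge\frac{r_0}2\Big(c_0\,\omega_d\Big(\frac{r_0}2\Big)^d\Big)^{1/q}>0\qquad\text{for all }n,
\]
also when $q=\infty$. But $u_n\to0$ pointwise, so no subsequence converges in $L^q(M)$. Thus the embedding is not compact for any $d$-admissible pair $(p,q)$. \qed

\end{document}
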